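# Relative periods and the Griffiths group of the cubic sevenfold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Albano and Collino that the Griffiths group of a very general cubic sevenfold has infinite rank. The Abel–Jacobi invariants of the cycles are critical values of a relative period. Two differentiations of these critical values produce rational functions of one variable whose poles move, and this forces infinite rank. Infinitesimal invariants of normal functions are not used.

## 1. Introduction

Let $X$ be a smooth complex projective variety. Its Griffiths group $G^d(X)$ is the quotient of the group of homologically trivial cycles of codimension $d$ by the algebraically trivial ones. We write $G^d_{\mathbb Q}(X)=G^d(X)\otimes\mathbb Q$. Griffiths [6] discovered that this vector space can be nonzero, and Clemens [3] that it has infinite dimension for a very general quintic threefold. As usual, a very general member of a family is one lying outside a countable union of proper subvarieties.

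Voisin [11] reproved Clemens' theorem by taking cycles on hyperplane sections and computing the infinitesimal invariants of their normal functions. She later treated non-rigid Calabi–Yau threefolds [12]. Her method was carried over to cubic sevenfolds by Albano and Collino [1], and to two families of Fano fivefolds by Favero, Iliev and Katzarkov [5]. Our purpose is to give a simpler proof of the main result of [1].

**Theorem 1** (Albano–Collino). *For a very general cubic hypersurface $X\subset\mathbb P^8$, the vector space $G^4_{\mathbb Q}(X)$ has infinite dimension. This holds whenever the coefficients of an equation of $X$ are algebraically independent over $\mathbb Q$.*

Our cycles are those of [1]. They come from Hodge classes on hyperplane sections, found by a version of Green's density argument [2, §5], and they are algebraic by a theorem of Steenbrink [9]. The difficulty is to prove that infinitely many of them are independent. In [1] this rests on Voisin's formula for the infinitesimal invariant. It also requires families of smooth cycles, a lemma on tensors of rank one, and the rational structure of the cohomology of the Fermat sixfold. We need none of these, and no monodromy argument.

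We work instead with one holomorphic function $\Phi(\gamma,f,a)$, the period of $X=\{f=0\}$ over a relative cycle $\gamma$ with boundary in a hyperplane $a$. For rational $\gamma$, its critical value $w(\gamma,f)$ with respect to $a$ is an Abel–Jacobi invariant. Because $\Phi$ is linear in $\gamma$, the second derivatives of $w$ in $\gamma$ give the inverse of the Hessian of $\Phi$ in $a$. Along a pencil of cubics with a common hyperplane section, this Hessian is a pencil of matrices. If the functions $w(\gamma,\cdot)$ spanned a finite-dimensional space, the inverse matrices would have a common denominator. An example with determinant $t^2(t-s)^2$, for arbitrary $s$, shows that they do not.

Several ingredients have antecedents. For Calabi–Yau threefolds, Voisin described Noether–Lefschetz loci as critical loci of relative periods in the section she contributed to [4]; for the critical values see also Li, Lian and Yau [7]. Passing by density from rational to complex classes, in order to contradict finite generation, is in the spirit of [12]. Our Hessian is essentially the matrix inverted in [1, §§3–4], and our example is modelled on the one there, which also ends with the independence of simple fractions. The step we add is the differentiation in $\gamma$ along such a pencil (Lemma 4.1 and Proposition 4.2).

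The second theorem of [1] can be recovered as well.

**Theorem 2** (Albano–Collino). *Let $Y$ be the intersection of a very general cubic sevenfold with one or two very general hypersurfaces of sufficiently high degree. Then $G^4_{\mathbb Q}(Y)$ has infinite dimension, although the intermediate Jacobian $J^4(Y)$ vanishes.*

The deduction follows [1], and we give it here. Let $\theta$ be the Abel–Jacobi map. Let $J^4_0(X)\subset J^4(X)$ be the subtorus defined by the largest Hodge substructure of $H^7(X)$ contained in $H^{4,3}\oplus H^{3,4}$. We need a special case of [8, Theorem 2].

**Theorem** (Nori). *Let $X$ be smooth and projective, and let $\xi$ be a homologically trivial cycle of codimension $4$ on $X$. Let $Y$, of dimension at least $5$, be cut on $X$ by very general hypersurfaces of sufficiently high degrees, the bound being independent of $\xi$. If $\xi|_Y=0$ in $G^4_{\mathbb Q}(Y)$, then a nonzero multiple of $\theta(\xi)$ lies in $J_0^4(X)$.*

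Theorem 4.3 below provides a cubic $X$ with algebraically independent coefficients, and a sequence of cycles on it whose Abel–Jacobi images are independent modulo $J^4_0(X)$. Choose the hypersurfaces so that Nori's theorem applies to the countably many integral combinations of these cycles, and so that the coefficients of all the equations together are algebraically independent. The restricted cycles are then independent in $G^4_{\mathbb Q}(Y)$. Conjugation by automorphisms of $\mathbb C$ extends this to all equations of the same degrees with algebraically independent coefficients. Finally $H^7(Y)=0$ by the Lefschetz theorem and duality. This proves Theorem 2.

## 2. Cycles and relative periods

Let $y=(x,z)=(x_0,\dots,x_7,z)$ be coordinates on $\mathbb P^8$, and let $H=\{z=0\}$. For a cubic form $f$ put $X_f=\{f=0\}$ and $\Sigma_f=X_f\cap H$. We call $f$ *admissible* if $X_f\subset\mathbb P^8$ and $\Sigma_f\subset H$ are smooth cubic hypersurfaces. With $E$ the Euler vector field and $dx=dx_0\wedge\dots\wedge dx_7$, set
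$$\Omega=\iota_E(dz\wedge dx),\qquad \Omega_H=\iota_E\,dx .$$

We quote two results on a smooth cubic sixfold $\Sigma=\{g=0\}\subset H$. Let $R=\mathbb C[x]/(\partial g/\partial x_0,\dots,\partial g/\partial x_7)$ be its Jacobian ring. Recall that the residue is, up to the factor $2\pi i$, the transpose of the tube map $H_6(\Sigma)\to H_7(H\setminus\Sigma)$.

**Theorem 2.1** (Griffiths [6]; see [13, II, §6.1]). *One has $F^4H^6(\Sigma)=H^{4,2}(\Sigma)$, and the eight classes $\operatorname{Res}(x_i\Omega_H/g^3)$ form a basis of this space. The map $P\mapsto\operatorname{Res}(P\,\Omega_H/g^4)$ on quartic forms induces an isomorphism $R^4\cong F^3H^6(\Sigma)_{\rm prim}/F^4H^6(\Sigma)$.*

**Theorem 2.2** (Steenbrink [9]). *Every class in $H^6(\Sigma,\mathbb Q)\cap H^{3,3}(\Sigma)$ is the class of an algebraic cycle with rational coefficients.*

The next lemma is the classical construction of the residue, arranged to be compatible with $H$. Chains are piecewise smooth.

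**Lemma 2.3.** *Let $f$ be admissible. There is a tube operator $\tau$, from chains in $X_f$ to chains in $\mathbb P^8\setminus X_f$, which commutes with $\partial$ and sends chains in $\Sigma_f$ to their tubes in $H\setminus\Sigma_f$. There is also a closed smooth form $\eta_f$ on $X_f$, of type $(7,0)+(6,1)+(5,2)$, such that*
$$\int_{\tau\Gamma}\frac{\Omega}{f^3}=\int_\Gamma\eta_f\qquad\text{for every $7$-chain $\Gamma$ in $X_f$.}$$

*Proof.* On the punctured affine cone over $X_f$ put
$$n(y)=\bigl(\|y\|^2\,\overline{f_{x_0}},\ \dots,\ \|y\|^2\,\overline{f_{x_7}},\ |z|^2\,\overline{f_z}\bigr),$$
where subscripts denote partial derivatives. Admissibility gives $df(n)>0$. The vector $v=n/df(n)$ satisfies $df(v)=1$ and $v(cy)=c^{-2}v(y)$ for $c\in\mathbb C^*$, and its last coordinate vanishes when $z=0$.

For small $\varepsilon>0$, the discs
$$\{[\,y+u\,v(y)\,]\ :\ u\in\mathbb C,\ |u|\le\varepsilon\|y\|^3\}$$
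therefore depend only on $[y]\in X_f$ and form a tubular neighbourhood of $X_f$. Those centred on $\Sigma_f$ form a tubular neighbourhood of $\Sigma_f$ in $H$. Their boundary circles define $\tau$. Let $\eta_f$ be the integral of $\Omega/f^3$ along the fibres of this circle bundle. It is closed and satisfies the displayed identity.

To find its type, take $y$ to be a local holomorphic section of the cone, and pull $\Omega/f^3$ back by $y+uv$. The denominator becomes $u^3$ times a function which is holomorphic in $u$ and has no zero on the disc. In
$$d(y+uv)=dy+u\,\partial v+u\,\bar\partial v+v\,du,$$
each antiholomorphic differential carries a factor $u$. A term with three or more of them thus has no pole at $u=0$, and its integral over the circle is zero. ∎

For $\gamma\in H_7(X_f,\Sigma_f;\mathbb C)$, represented by a chain $\Gamma$, define the *relative period*
$$W(\gamma,f)=\int_{\tau\Gamma}\frac{\Omega}{f^3}.$$
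It does not depend on $\Gamma$, since $\Omega/f^3$ is closed and restricts to zero on $H$. Let
$$\Pi_f=\{W(\delta,f):\delta\in H_7(X_f,\mathbb Q)\}\subset\mathbb C$$
be the $\mathbb Q$-vector space of ordinary periods of $\eta_f$.

The Abel–Jacobi map takes values in $J^4(X_f)=(F^4H^7(X_f))^\vee/H_7(X_f,\mathbb Z)$. It sends a cycle $Z=\partial\Gamma$ to integration over $\Gamma$ of closed forms of type $(7,0)+\dots+(4,3)$. Evaluation of $\theta(Z)$ on $[\eta_f]=2\pi i\operatorname{Res}(\Omega/f^3)$ gives
$$\varphi_f(Z)=\int_\Gamma\eta_f\ \in\ \mathbb C/\Pi_f .$$
The class $[\eta_f]$ lies in $F^5$, so it is orthogonal to $H^{4,3}\oplus H^{3,4}$. Hence $\varphi_f(Z)=0$ whenever $\theta(Z)\in J_0^4(X_f)$. Algebraically trivial cycles have this property [13, I, §12.2], and we obtain a $\mathbb Q$-linear map
$$\varphi_f:G^4_{\mathbb Q}(X_f)\longrightarrow\mathbb C/\Pi_f .$$
A linear substitution of determinant $1$ preserves $\Omega$, so it changes neither $\Pi_f$ nor the image of $\varphi_f$.

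**Proposition 2.4.** *Let $f$ be admissible and let $\gamma\in H_7(X_f,\Sigma_f;\mathbb Q)$. If $\partial\gamma\in H_6(\Sigma_f,\mathbb Q)$ annihilates $H^{4,2}(\Sigma_f)$, then $W(\gamma,f)$ modulo $\Pi_f$ lies in the image of $\varphi_f$.*

*Proof.* Being rational, $\partial\gamma$ also annihilates $H^{2,4}(\Sigma_f)$, so its Poincaré dual has type $(3,3)$. By Theorem 2.2 it is the class of an algebraic cycle $Z$ on $\Sigma_f$ with rational coefficients. After adding a chain in $\Sigma_f$, we may represent $\gamma$ by a rational chain $\Gamma$ with $\partial\Gamma=Z$. Lemma 2.3 gives $\varphi_f(Z)=W(\gamma,f)$ modulo $\Pi_f$. ∎

## 3. The Hessian of a relative period

From now on $g=x_0^3+\dots+x_7^3$ and $\Sigma=\{g=0\}\subset H$. Consider the pencil
$$f_t=g+z^3+\kappa\,z\,e_t,\qquad e_t=x_0x_1+t\,x_2x_3,$$
where $\kappa\neq0$ is fixed and so small that $f_1$ is admissible. All members of the pencil have the same hyperplane section $\Sigma$.

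Put $\Lambda=H_7(X_{f_1},\Sigma;\mathbb Q)$ and $\Lambda_{\mathbb C}=\Lambda\otimes\mathbb C$. The image of $\partial:\Lambda_{\mathbb C}\to H_6(\Sigma,\mathbb C)$ is the kernel of $H_6(\Sigma,\mathbb C)\to H_6(X_{f_1},\mathbb C)$. By the Lefschetz theorem this is the space of classes of degree zero, which is dual to the primitive cohomology. Thus
$$\partial:\Lambda_{\mathbb C}\longrightarrow \bigl(H^6(\Sigma,\mathbb C)_{\rm prim}\bigr)^\vee\quad\text{is surjective.}\tag{1}$$

Over a small ball around $f_1$ in the space of all cubic forms, the pairs $(X_f,\Sigma_f)$ form a differentiably trivial family. We use this to identify $H_7(X_f,\Sigma_f;\mathbb Q)$ with $\Lambda$. Choose tubes in $\mathbb P^8\setminus X_{f_1}$ over representatives of a basis of $\Lambda$, and extend linearly to get chains $T_\gamma$, for $\gamma\in\Lambda_{\mathbb C}$, with boundary in $H$.

The construction of Lemma 2.3 depends smoothly on $f$. So, for $f$ close to $f_1$, the fixed chain $T_\gamma$ still represents the tube over $\gamma$ in $H_8(\mathbb P^8\setminus X_f,H\setminus\Sigma_f)$. It follows that
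$$W(\gamma,f)=\int_{T_\gamma}\frac{\Omega}{f^3}$$
is linear in $\gamma$ and holomorphic in $f$.

We move the hyperplane by a change of coordinates of determinant $1$. For small $a\in\mathbb C^8$ set
$$f^a(x,z)=f\Bigl(x,\ z+\sum_i a_ix_i\Bigr),\qquad \Phi(\gamma,f,a)=W(\gamma,f^a).$$
Gradients, Hessians and critical points of $\Phi$ will always refer to the variable $a$.

**Lemma 3.1.** *We have*
$$\frac{\partial\Phi}{\partial a_i}=-\int_{\partial T_\gamma}\frac{x_i\,\Omega_H}{(f^a)^3},\qquad
\frac{\partial^2\Phi}{\partial a_i\partial a_j}=3\int_{\partial T_\gamma}\frac{x_ix_j\,(\partial_zf^a)\,\Omega_H}{(f^a)^4}.$$
*In particular, $a$ is a critical point if and only if $\partial\gamma$ annihilates $H^{4,2}(\Sigma_{f^a})$.*

*Proof.* The function $h=x_i/(f^a)^3$ is homogeneous of degree $-8$, so $h\,dx$ is invariant under scaling. Cartan's formula gives
$$d(h\,\Omega_H)=-\iota_E\,d(h\,dx)=-(\partial_zh)\,\Omega .$$
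Since $\partial f^a/\partial a_i=x_i\,\partial_zf^a$, the derivative of $\Omega/(f^a)^3$ with respect to $a_i$ is $(\partial_zh)\,\Omega$. Stokes' theorem now yields the first formula, and one more differentiation yields the second. The last assertion follows from Theorem 2.1, because $\partial T_\gamma$ represents the tube over $\partial\gamma$. ∎

We apply the lemma at $f=f_t$ and $a=0$. On $H$ we have $f_t=g$ and $\partial_zf_t=\kappa e_t$. The gradient is therefore a vector $p(\gamma)\in\mathbb C^8$ *independent of $t$*. The linear map $p:\Lambda_{\mathbb C}\to\mathbb C^8$ is surjective, by (1) and Theorem 2.1. The Hessian is the matrix
$$M(\gamma,t)=\bigl(\ell_\gamma(e_t\,x_ix_j)\bigr)_{0\le i,j\le7},\qquad\text{where}\quad \ell_\gamma(P)=3\kappa\int_{\partial T_\gamma}\frac{P\,\Omega_H}{g^4}.$$
Its entries are linear in $\gamma$, and are polynomials of degree at most one in $t$.

Let $L\subset\Lambda_{\mathbb C}$ be the subspace of those $\gamma$ for which $\partial\gamma$ annihilates $H^{4,2}(\Sigma)\oplus H^{2,4}(\Sigma)$. It is stable under complex conjugation, and $p$ vanishes on it.

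**Lemma 3.2.** *For every $s\in\mathbb C$ there is $\gamma\in L$ with $\det M(\gamma,t)=t^2(t-s)^2$.*

*Proof.* By (1) and Theorem 2.1, every linear form on $R^4$ is $\ell_\gamma$ for some $\gamma\in L$. Here $R=\mathbb C[x]/(x_0^2,\dots,x_7^2)$, so we may prescribe $\ell_\gamma$ freely on the squarefree quartic monomials. Write
$$m_1=x_0x_1,\quad m_2=x_2x_3,\quad m_3=x_4x_5,\quad m_4=x_6x_7,$$
so that $e_t=m_1+tm_2$. Choose
$$\ell_\gamma(m_1m_2)=\ell_\gamma(m_1m_4)=\ell_\gamma(m_2m_3)=1,\qquad \ell_\gamma(m_1m_3)=-s,$$
and let $\ell_\gamma$ vanish on all other monomials. Then $\ell_\gamma(e_tx_ix_j)=0$ unless $x_ix_j$ is one of the $m_k$. Hence $M(\gamma,t)$ is block diagonal, with blocks
$$\begin{pmatrix}0&c_k\\c_k&0\end{pmatrix},\qquad c_k=\ell_\gamma(e_tm_k),\qquad (c_1,c_2,c_3,c_4)=(t,\ 1,\ t-s,\ 1).$$
Its determinant is $t^2(t-s)^2$. ∎

## 4. Independence of the critical values

By Lemma 3.2, the polynomial $\gamma\mapsto\det M(\gamma,1)$ is not identically zero on $L$. Since $L$ is defined over $\mathbb R$, it is nonzero at some real point $\gamma_0\in L$. Thus $a=0$ is a nondegenerate critical point of $\Phi(\gamma_0,f_1,\cdot)$.

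The implicit function theorem gives a ball $U\subset\Lambda_{\mathbb C}$ around $\gamma_0$ and a ball $B$ of cubic forms around $f_1$ with the following property. For $(\gamma,f)\in U\times B$, the function $\Phi(\gamma,f,\cdot)$ has exactly one critical point $a(\gamma,f)$ in a fixed neighbourhood of $0$. This point is nondegenerate and depends holomorphically on $(\gamma,f)$. Let
$$w(\gamma,f)=\Phi\bigl(\gamma,f,a(\gamma,f)\bigr)$$
be the critical value, and let $D$ be the disc $\{t\in\mathbb C:f_t\in B\}$. For $\alpha\in\Lambda_{\mathbb C}$, we write $\partial_\alpha$ for the derivative with respect to $\gamma$ in the direction $\alpha$.

**Lemma 4.1.** *For $\gamma\in U\cap L$, $t\in D$ and $\alpha,\beta\in\Lambda_{\mathbb C}$,*
$$\partial_\beta\partial_\alpha w(\gamma,f_t)=-\,p(\alpha)^{\mathsf T}\,M(\gamma,t)^{-1}\,p(\beta).$$

*Proof.* The function $\Phi$ is linear in $\gamma$, and its gradient vanishes at $a(\gamma,f)$. Hence, on all of $U\times B$,
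$$\partial_\alpha w(\gamma,f)=\Phi\bigl(\alpha,f,a(\gamma,f)\bigr).$$
For $\gamma\in U\cap L$ we have $p(\gamma)=0$, so $a(\gamma,f_t)=0$ by uniqueness. Differentiating again at $(\gamma,f_t)$ gives $\partial_\beta\partial_\alpha w=p(\alpha)^{\mathsf T}\partial_\beta a$. Differentiating the identity $\nabla_a\Phi(\gamma,f,a(\gamma,f))=0$ at the same point gives $p(\beta)+M(\gamma,t)\,\partial_\beta a=0$. The formula follows. ∎

**Proposition 4.2.** *As $\gamma$ runs through the rational points $U\cap\Lambda$, the functions $w(\gamma,\cdot)$ span an infinite-dimensional complex vector space of holomorphic functions on $B$.*

*Proof.* Suppose that their span $V$ has finite dimension. Choose a basis $\psi_1,\dots,\psi_r$ of $V$ and points $b_1,\dots,b_r\in B$ with $\psi_k(b_l)=\delta_{kl}$. Then
$$w(\gamma,f)=\sum_k w(\gamma,b_k)\,\psi_k(f)\tag{2}$$
for all $f\in B$ and all rational $\gamma\in U$. By continuity (2) holds for real $\gamma\in U$. The ball $U$ has a real centre and both sides are holomorphic, so (2) holds for all $\gamma\in U$. Differentiating it shows that every function $\partial_\beta\partial_\alpha w(\gamma,\cdot)$ belongs to $V$.

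Now use Lemma 4.1 and the surjectivity of $p$. For every $\gamma\in U\cap L$, the entries of $M(\gamma,t)^{-1}$, as functions of $t\in D$, lie in the span of $\psi_1(f_t),\dots,\psi_r(f_t)$. These entries are rational functions of $t$, and a finite-dimensional space of rational functions has a common denominator. So there is one nonzero polynomial $q(t)$ such that $q(t)M(\gamma,t)^{-1}$ is a polynomial matrix for all $\gamma\in U\cap L$. Taking determinants, we find that $\det M(\gamma,t)$ divides $q(t)^8$.

Up to scalars, $q^8$ has finitely many divisors. The polynomial map $\gamma\mapsto\det M(\gamma,t)$ sends $U\cap L$ into the union of the finitely many lines spanned by these divisors. As $U\cap L$ is Zariski dense in $L$, it sends all of $L$ into this union. This contradicts Lemma 3.2 for any $s$ with $q(s)\ne0$. ∎

It remains to pass from functions on $B$ to their values at one point.

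**Theorem 4.3.** *There is $f\in B$, with coefficients algebraically independent over $\mathbb Q$, such that the image of $\varphi_f$ has infinite dimension over $\mathbb Q$. In particular $G^4_{\mathbb Q}(X_f)$ has infinite dimension, and the Abel–Jacobi image has infinite rank modulo $J_0^4(X_f)$.*

*Proof.* The ordinary periods $W(\delta,\cdot)$, for $\delta\in H_7(X_{f_1},\mathbb Q)$, span a finite-dimensional space of functions on $B$. By Proposition 4.2 there are $\gamma_1,\gamma_2,\ldots\in U\cap\Lambda$ such that the functions $w(\gamma_i,\cdot)$ are linearly independent modulo this space. Consider all functions
$$\sum_i r_i\,w(\gamma_i,\cdot)-W(\delta,\cdot),$$
where the sum is finite, the $r_i\in\mathbb Q$ are not all zero, and $\delta\in H_7(X_{f_1},\mathbb Q)$. Add to them the nonzero polynomials over $\mathbb Q$ in the coefficients of a cubic form. This is a countable set of nonzero holomorphic functions on $B$. By Baire's theorem there is $f\in B$ at which none of them vanishes.

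The coefficients of this $f$ are algebraically independent, and the numbers $w(\gamma_i,f)$ are linearly independent over $\mathbb Q$ in $\mathbb C/\Pi_f$. Fix $i$ and put $a=a(\gamma_i,f)$. Since $a$ is a critical point, Lemma 3.1 and Proposition 2.4 show that $w(\gamma_i,f)=W(\gamma_i,f^a)$ lies in the image of $\varphi_{f^a}$. The forms $f^a$ and $f$ differ by a substitution of determinant $1$, so this is also the image of $\varphi_f$.

The last assertion of the theorem holds because $\varphi_f$ vanishes on cycles whose Abel–Jacobi image lies in $J_0^4(X_f)$. ∎

*Proof of Theorem 1.* We use the standard conjugation argument (compare [10, Lemma 2.1]). Any cubic form with algebraically independent coefficients is the image, under an automorphism of $\mathbb C$, of the form $f$ of Theorem 4.3. The resulting bijection on algebraic cycles preserves algebraic equivalence and degree. By the Lefschetz theorem, a $3$-cycle on a smooth cubic sevenfold is homologically trivial exactly when its degree is zero. The two Griffiths groups are therefore isomorphic. Finally, the forms with algebraically dependent coefficients make up a countable union of hypersurfaces. ∎
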